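\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Covering by a product of leaves]{A short proof of the covering theorem for quotients of doubly warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C50, Secondary 53C12}
\keywords{Doubly warped product, holonomy of a leaf, normal covering, global decomposition.}

\begin{abstract}
Guti\'errez and Olea proved that a quotient of a doubly warped product is normally covered by a doubly warped product of two of its leaves. We
give a short proof in which the covering map is defined by a formula, and the absence of holonomy is precisely the condition for this formula to
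make sense. The criterion for a global decomposition follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Consider semi-Riemannian manifolds $(M_1,g_1)$, $(M_2,g_2)$ and smooth functions $\lambda_1:M_2\to\mathbb{R}^+$, $\lambda_2:M_1\to\mathbb{R}^+$.
The metric $g=\lambda_1^2g_1+\lambda_2^2g_2$ turns $M_1\times M_2$ into the \textit{doubly warped product}
$M_1\times_{(\lambda_1,\lambda_2)}M_2$. We are interested in its quotients $p:M_1\times M_2\to M$ by groups of isometries which respect the two
canonical foliations.

Such quotients are what the De Rham-Wu Theorem and its extensions \cite{Koike,Ponge} provide when the manifold is not simply connected, and one
would like to rebuild them from their leaves. For direct products, a covering by the product of two leaves is due to Wang \cite{Wang}; see also
\cite{ShaZhuIgo}. The doubly warped case was settled by Guti\'errez and Olea \cite{GutOle}. Their main theorem states that the leaf $F_1$ through
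$p(a_0,b_0)$ has no holonomy if and only if $p$ factors through a normal semi-Riemannian covering
$\Phi:F_1\times_{(\lambda_1,\rho_2)}M_2\to M$. To prove it, they correct the normal parallel transport by the integral of a mean curvature form,
identify the result with the linear holonomy, and show that it is preserved by $p$. With this tool they prove that the deck group of
$M_1\to F_1$ leaves $\lambda_2$ invariant and extends to a normal subgroup of the deck group of $p$, by which they then divide.

There is also a general theory of foliated manifolds covered by a product, which goes back to Kashiwabara and Shapiro and is developed in
\cite{Vaisman} and \cite{ZhuShe22}. It works with the group induced by the deck transformations on the transverse factor. For complete Cartan
foliations covered by a fibration, this is the deck group of an intermediate covering and its stabilizers are the holonomy groups of the leaves,
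\cite[Theorem 2]{ZhuShe14}. In our situation, that approach would describe leaves and holonomy groups by means of stabilizers, and obtain
$F_1\times M_2$ as the quotient by the kernel of the action on $M_2$.

In this note we neither transport vectors nor divide by a subgroup. We take
\[
\Phi\bigl(p(a,b_0),b\bigr)=p(a,b)
\]
as the definition of $\Phi$. It is unambiguous when each map $p(a,\cdot)$ is determined by its value at $b_0$. Now, trivial holonomy means that
the value determines the germ, and the germ determines the map because $p(a,\cdot)$ is a local homothety onto a leaf. The function $\rho_2$ comes
for free, as the ratio of this homothety, and the deck group of $p$ is needed only to see that $\Phi$ is normal.

This argument gives Theorem \ref{main} and Corollary \ref{twoleaves}, which are Theorem 3.4 and Corollary 3.5 of \cite{GutOle}, in any signature
and with no completeness assumption. In the last section we deduce the decomposition criterion, \cite[Theorem 3.7 and Corollary 3.8]{GutOle}. Our
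contribution is the proof, not the statements. The rigidity of homotheties on which it rests is classical, and it is also one of the ingredients
in \cite{GutOle}.

\section{Preliminaries}

Manifolds are smooth, connected, Hausdorff, second countable and of positive dimension. A covering map is \textit{semi-Riemannian} if it is a
local isometry, and \textit{normal} if its deck transformations are transitive on each fibre. From semi-Riemannian geometry we need a single
elementary fact, \cite[Proposition 3.62]{ONeill}: \textit{two local isometries $N\to N'$, with $N$ connected, which have the same value and the
same differential at one point are equal.}

Throughout, $M=\left(M_1\times_{(\lambda_1,\lambda_2)}M_2\right)/\Gamma$, where $\Gamma$ is a group of isometries acting freely and properly
discontinuously and preserving each canonical foliation. Thus every element of $\Gamma$ is a product $\phi\times\psi$ of diffeomorphisms of the
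factors, and the projection $p:M_1\times M_2\to M$ is a normal semi-Riemannian covering. The canonical foliations descend to foliations
$\mathcal{F}_1,\mathcal{F}_2$ of $M$, whose leaves through $x$ are written $F_1(x),F_2(x)$. We keep the letter $g$ for the metrics induced on $M$
and on the leaves.

Choose a base point $(a_0,b_0)$ and set
\[
x_0=p(a_0,b_0),\qquad p_1=p(\cdot,b_0),\qquad p_2=p(a_0,\cdot).
\]
Replacing $(\lambda_i,g_i)$ by $(\lambda_i/c_i,c_i^2g_i)$, with $c_i>0$ constant, does not alter $g$, so we may assume
$\lambda_1(b_0)=\lambda_2(a_0)=1$. A curve in a leaf of $\mathcal{F}_1$ lifts through $p$ to curves with constant second component, and
symmetrically for $\mathcal{F}_2$. Hence $p$ maps every slice $M_1\times\{b\}$ or $\{a\}\times M_2$ \textit{onto} a leaf. In particular,
$p_i:M_i\to F_i(x_0)$ is a surjective local isometry, and for each $a\in M_1$ the map
\[
u_a=p(a,\cdot):M_2\to F_2(p_1(a))
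\]
is a surjective local diffeomorphism with
\begin{equation}\label{ratio}
u_a^*g=\lambda_2(a)^2g_2.
\end{equation}

Recall the definition of the holonomy along a curve in a leaf, \cite[Chapter IV]{Camacho}. One cuts the curve into arcs lying in foliated charts,
puts a transversal at each division point, and slides each transversal to the next along the plaques. The germ of the composition does not depend
on the intermediate choices. A leaf \textit{has no holonomy} if this germ is the identity for all of its loops.

\begin{lemma}\label{germs}
The leaf $F_1(x_0)$ has no holonomy if and only if $u_a=u_{a'}$ near $b_0$ whenever $p_1(a)=p_1(a')$.
\end{lemma}

\begin{proof}
Let $\alpha:[0,1]\to M_1$ be a curve from $a$ to $a'$. By compactness there are $0=t_0<\dots<t_k=1$, coordinate balls
$U_j\supset\alpha([t_{j-1},t_j])$ and a coordinate ball $B\ni b_0$ such that $p$ is injective on each $U_j\times B$. Then $p(U_j\times B)$ is a
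foliated chart with plaques $p(U_j\times\{b\})$, and sliding along them takes $u_{\alpha(t_{j-1})}(b)$ to $u_{\alpha(t_j)}(b)$. So the holonomy
along $p_1\circ\alpha$, with the leaves of $\mathcal{F}_2$ as transversals, is
\[
u_a(b)\longmapsto u_{a'}(b),\qquad b\text{ near }b_0.
\]
The lemma follows, since any two points of $M_1$ are joined by a curve $\alpha$ and any loop in $F_1(x_0)$ has the form $p_1\circ\alpha$.
\end{proof}

\section{Covering by a product of leaves}

We can now prove the covering theorem. Condition (2) below says that the formula in the Introduction defines a map.

\begin{theorem}\label{main}
Let $M=\left(M_1\times_{(\lambda_1,\lambda_2)}M_2\right)/\Gamma$ and $x_0=p(a_0,b_0)$. The following conditions are equivalent.
\begin{enumerate}
\item The leaf $F_1(x_0)$ has no holonomy.
\item $u_a=u_{a'}$ on all of $M_2$ whenever $p_1(a)=p_1(a')$.
\item There are a smooth function $\rho_2:F_1(x_0)\to\mathbb{R}^+$ and a normal semi-Riemannian covering map
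\[
\Phi:F_1(x_0)\times_{(\lambda_1,\rho_2)}M_2\to M\quad\text{with}\quad\Phi\circ(p_1\times id)=p.
\]
\end{enumerate}
When they hold, $\Phi(x,b_0)=x$ for every $x\in F_1(x_0)$.
\end{theorem}

\begin{proof}
If (3) holds, then $u_a=\Phi(p_1(a),\cdot)$. This gives (2) and, evaluating at $b_0$, the last assertion. Condition (2) implies (1) by Lemma
\ref{germs}.

Assume (1) and let $p_1(a)=p_1(a')=x$. By Lemma \ref{germs}, $u_a=u_{a'}$ near $b_0$, so $\lambda_2(a)=\lambda_2(a')$ by \eqref{ratio}. Thus
$u_a$ and $u_{a'}$ are local isometries from $(M_2,\lambda_2(a)^2g_2)$ to $F_2(x)$ which agree on a nonempty open set. They are therefore equal,
and (2) holds.

Assume (2). Then $p_1(a)$ determines $u_a$, and also $\lambda_2(a)$ by \eqref{ratio}, so we can define
\[
\Phi(p_1(a),b)=p(a,b),\qquad\rho_2(p_1(a))=\lambda_2(a).
\]
Both maps are smooth, because $p_1$ is a surjective local isometry. For the same reason, $r=p_1\times id$ is a local isometry from
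$M_1\times_{(\lambda_1,\lambda_2)}M_2$ onto $F_1(x_0)\times_{(\lambda_1,\rho_2)}M_2$. Since $\Phi\circ r=p$, the map $\Phi$ is a local isometry
too.

To see that $\Phi$ is a covering, take a connected open set $U\subset M$ evenly covered by $p$, and let $s_j:U\to M_1\times M_2$ be the inverses
of $p$ on the sheets. The maps $r\circ s_j$ are sections of $\Phi$, and their images are open and cover $\Phi^{-1}(U)$. The set where two of these
sections agree is closed, and it is open because $\Phi$ is locally injective. Hence two of the images are equal or disjoint, and $\Phi$ evenly
covers $U$.

To see that $\Phi$ is normal, take $f=\phi\times\psi\in\Gamma$. From $p\circ f=p$ we get $p_1(\phi(a))=u_a(\psi^{-1}(b_0))$, which by (2) depends
only on $p_1(a)$. So there is a smooth map $\bar f$ with $\bar f\circ r=r\circ f$. It satisfies $\Phi\circ\bar f=\Phi$, and $f^{-1}$ induces its
inverse, so it is a deck transformation. As $r$ is onto and $\Gamma$ is transitive on the fibres of $p$, the maps $\bar f$ are transitive on the
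fibres of $\Phi$. This proves (3).
\end{proof}

\begin{remark}
The group $\Gamma$ appears only in the last paragraph. Hence the theorem, without the word \textit{normal}, holds for any semi-Riemannian
covering $p$ under which the canonical foliations descend. On the other hand, it matters that the factor in \eqref{ratio} is constant on $M_2$:
the theorem fails for twisted products, \cite[Example 3.14]{GutOle}.
\end{remark}

The roles of the two factors can of course be exchanged. A point $x_0$ is said to have no holonomy if neither $F_1(x_0)$ nor $F_2(x_0)$ has
holonomy.

\begin{corollary}\label{twoleaves}
The point $x_0=p(a_0,b_0)$ has no holonomy if and only if there are smooth functions $\rho_1:F_2(x_0)\to\mathbb{R}^+$,
$\rho_2:F_1(x_0)\to\mathbb{R}^+$ and a normal semi-Riemannian covering map
\[
\Phi:F_1(x_0)\times_{(\rho_1,\rho_2)}F_2(x_0)\to M\quad\text{with}\quad\Phi\circ(p_1\times p_2)=p.
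\]
In this case $\Phi(\cdot,x_0)$ and $\Phi(x_0,\cdot)$ are the inclusions of the two leaves.
\end{corollary}

\begin{proof}
Suppose that $x_0$ has no holonomy and let $\Phi'$ be the covering of Theorem \ref{main}. It pulls $\mathcal{F}_1,\mathcal{F}_2$ back to the
canonical foliations, so its deck transformations preserve them. Being normal, $\Phi'$ presents $M$ as a quotient of
$F_1(x_0)\times_{(\lambda_1,\rho_2)}M_2$ in the sense of Section 2, with $\rho_2(x_0)=1$ and $\Phi'(x_0,\cdot)=p_2$. Apply the theorem to this
quotient at $(x_0,b_0)$, with the factors exchanged. We obtain $\rho_1$ and a normal semi-Riemannian covering $\Phi$ with
$\Phi\circ(id\times p_2)=\Phi'$, and so $\Phi\circ(p_1\times p_2)=p$.

Conversely, this identity implies condition (2) of Theorem \ref{main} for both foliations. It also gives $\Phi(p_1(a),x_0)=p_1(a)$ and
$\Phi(x_0,p_2(b))=p_2(b)$.
\end{proof}

Points without holonomy always exist, \cite{Tischler}. The Baire category argument of that paper is very short in our setting, so we include it.

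\begin{corollary}
Every quotient $M$ of a doubly warped product has a normal semi-Riemannian covering by a doubly warped product of two of its leaves.
\end{corollary}

\begin{proof}
The group $\Gamma$ is countable and the boundary of a closed set is nowhere dense. So we can choose $b_0$ outside the boundary of the fixed point
set of $\psi$, for all $\phi\times\psi\in\Gamma$ at once. If $p(a,b_0)=p(a',b_0)$, some $\phi\times\psi\in\Gamma$ sends $(a,b_0)$ to $(a',b_0)$.
Then $\psi$ fixes $b_0$, hence a neighborhood of $b_0$, on which $u_a=u_{a'}\circ\psi=u_{a'}$. Choose $a_0$ symmetrically. By Lemma \ref{germs},
$p(a_0,b_0)$ has no holonomy, and Corollary \ref{twoleaves} applies.
\end{proof}

In \cite{GutOle}, the identity $\Phi\circ(p_1\times id)=p$ is stated after the equivalence and is used in the proof of the converse. We have
included it in condition (3) because it cannot be omitted.

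\begin{example}
Let $M$ be the flat Klein bottle $\mathbb{R}^2/\Gamma$, where $\Gamma$ is generated by $\sigma(a,b)=(a+1,-b)$ and $\tau(a,b)=(a,b+1)$, and let
$x_0=p(0,0)$. The leaf $F_1(x_0)=\mathbb{R}/\mathbb{Z}$ has the nontrivial holonomy $b\mapsto-b$. Nevertheless, $\tau$ generates a normal
subgroup, so $([a],b)\mapsto p(b,a)$ is a normal Riemannian covering $F_1(x_0)\times\mathbb{R}\to M$.
\end{example}

\section{Global decomposition}

Condition (2) of Theorem \ref{main} also allows us to count the sheets of the covering.

\begin{theorem}\label{sheets}
Suppose that $x_0$ has no holonomy and let $\Phi$ be the covering of Corollary \ref{twoleaves}. Then $(x,y)\mapsto x$ is a bijection from
$\Phi^{-1}(x_0)$ onto $F_1(x_0)\cap F_2(x_0)$.
\end{theorem}

\begin{proof}
As in the proof of Corollary \ref{twoleaves}, $\Phi$ presents $M$ as a quotient of a doubly warped product, so it can take the place of $p$.
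Given $x\in F_1(x_0)$, the image of $\Phi(x,\cdot)$ is the leaf $F_2(x)$. Thus the equation $\Phi(x,y)=x_0$ has a solution $y$ exactly when
$x\in F_2(x_0)$. Let $y,y'$ be two solutions. Since $F_2(x_0)$ has no holonomy, condition (2) of Theorem \ref{main}, at the base point $(x,y)$ and
with the factors exchanged, gives $\Phi(\cdot,y)=\Phi(\cdot,y')$. Evaluating at $x_0$ we get $y=y'$.
\end{proof}

\begin{corollary}
Let $x_0\in M$. There is an isometry from a doubly warped product $F_1(x_0)\times_{(\rho_1,\rho_2)}F_2(x_0)$ onto $M$ taking the canonical
foliations to $\mathcal{F}_1,\mathcal{F}_2$ if and only if $x_0$ has no holonomy and $F_1(x_0)\cap F_2(x_0)=\{x_0\}$.
\end{corollary}

\begin{proof}
Under these two conditions, $\Phi$ has one sheet by Theorem \ref{sheets}. Conversely, the canonical leaves of a product have no holonomy, and two
of them from different foliations meet at exactly one point.
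\end{proof}

\end{document}
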